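\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,longtable,array}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\tA}{\widetilde A}
\newcommand{\m}[1]{\,{\scriptstyle[\mathsf{#1}]}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fu}{\mathfrak u(1)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\newcolumntype{L}{>{$}l<{$}}
\newcommand{\head}{\hline \Psi&\Pi&\Psi_0&\Phi_a&\Lambda_0&\text{Obstr.}\\ \hline\hline}

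\begin{document}
\title{Admissible embeddings of indices in exceptional algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Sercombe attached an embedding of Tits indices to each connected reductive subgroup $H$ of maximal rank in a reductive group $G$ over a field. He proved that it satisfies four combinatorial axioms, and conjectured that every solution of these axioms comes from a pair of groups. We show that the conjecture fails in every characteristic, and we replace it by an exact answer for the exceptional groups. For $G$ absolutely simple of exceptional type and $H$ maximal connected and not a torus, we determine in each characteristic precisely which embeddings of indices occur. Anisotropic subgroups are included. The proof uses a closure property of the embeddings that occur, which holds in all types.
\end{abstract}

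\section*{Introduction}

Over a separably closed field, a semisimple group and its reductive subgroups of maximal rank are described by root systems. Over an arbitrary field the first further invariant is the index of Satake and Tits. Tits' classification of indices \cite{T} has two halves: conditions that an index must satisfy, and the existence of a group for every index that remains.

Sercombe \cite{S} began the same programme for pairs $H\subset G$, where $H$ is connected reductive of maximal rank. His main theorem attaches to such a pair an \emph{embedding of indices}, shows that it satisfies four axioms $(A.1)$--$(A.4)$, and reads off from it whether $H$ is maximal connected. The isotropic maximal solutions of the axioms are listed in \cite[Theorem 2]{S} for exceptional groups, and by Ganeshalingam, Sercombe and Voggesberger \cite{GSV} for classical groups. Both papers study existence over fields of cohomological dimension $1$, over $\mathbb R$ (see also \cite{DM}) and over $\mathfrak p$-adic fields. The second half of the classification is left as \cite[Conjecture 1]{S}: every solution of the axioms in characteristic $p$ should occur over some field of characteristic $p$.

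In this paper we carry out the second half for the exceptional groups. The answer differs from the conjectured one.

We use the following setup. Let $p$ be zero or a prime. Let $\Phi$ be a root system with base $\Lambda$, Weyl group $W$ and root lattice $X$. Let $\Psi$ be a $p$-closed subsystem with base $\Delta$, and let $\Pi$ be a subgroup of the stabiliser of $\Delta$ in $\Aut(\Phi)$. Then $\Pi$ acts on $\Delta$, and on $\Lambda$ through $\Aut(\Phi)/W$. A \emph{pair of type} $(\Psi,\Pi)$ over a field $k$ consists of a semisimple $k$-group $G$ with root system $\Phi$ and a connected reductive $k$-subgroup $H$ of maximal rank with root system $\Psi$, whose Tits action has image $\Pi$.

Let $\Delta_0\subseteq\Delta$ and $\Lambda_0\subseteq\Lambda$ be the sets of black vertices of $H$ and $G$. We call them the \emph{kernels}, and we write $0$ for the empty kernel. Up to conjugacy, the embedding of indices of $H\subset G$ amounts to the data $(\Psi,\Pi,\Delta_0,\Lambda_0)$. Put $\Psi_0=\la\Delta_0\ra$. If $S_H$ is a maximal split torus of $H$, let $\Phi_a$ be the root system of $C_G(S_H)$. It consists of the roots orthogonal to $(\Delta_0^\perp)^\Pi$, and it contains the kernel of $G$.

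\begin{defn}
Let $\cA_p(\Pi)$ be the set of all $(\Delta_0,\Lambda_0)$ that arise from pairs of type $(\Psi,\Pi)$ over fields of characteristic $p$. The corresponding embeddings are \emph{admissible in characteristic $p$}.
\end{defn}

Our first result holds for every root system.

\begin{thm}\label{general}
$(i)$ Let $\Pi_1,\dots,\Pi_r\le\Pi$ and let $(\Delta_0^i,\Lambda_0^i)\in\cA_p(\Pi_i)$. Then
$$\Big(\bigcup_i\Pi\cdot\Delta_0^i,\ \bigcup_i\Pi\cdot\Lambda_0^i\Big)\in\cA_p(\Pi).$$

\noindent $(ii)$ If $\Psi$ is closed then $\cA_p(\Pi)\subseteq\cA_0(\Pi)$.

\noindent $(iii)$ Suppose that $\Psi$ is closed and $\Pi=1$, or that $\Psi$ is the set of roots killed by a homomorphism $X\to\{\pm1\}$. If $\Delta_0$ occurs in $\cA_p(\Pi)$, then it occurs together with a kernel $\Lambda_0$ whose root system is $\Phi_a$.
\end{thm}

Our main result is the following. The tables are in the Appendix.

\begin{thm}\label{main}
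Let $p$ be zero or a prime, and let $\Phi$ be of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. A maximal $p$-embedding of abstract indices with $\Psi\ne\varnothing$, isotropic or not, is admissible in characteristic $p$ if and only if it is listed in Tables \ref{TF}--\ref{TE8}.
\end{thm}

\begin{cor}\label{false}
Conjecture 1 of \cite{S} is false in every characteristic, even for isotropic maximal embeddings.
\end{cor}

\begin{cor}\label{indep}
Consider an embedding of exceptional type with $\Psi\neq\varnothing$ that is a maximal $p$-embedding for two values of $p$. It is admissible in one of these characteristics if and only if it is admissible in the other.
\end{cor}

We illustrate Theorem \ref{main} with the following excerpt, in which $\Phi=E_8$.
\begin{center}
\begin{tabular}{|L|L|L|L|}\hline
\Psi&\Psi_0&\Lambda_0\text{ allowed by the axioms}&\Lambda_0\text{ that occur}\\ \hline
D_8&A_7&0,D_4,D_6,E_6,E_7&0,D_4,D_6,E_7\\
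D_8&A_1D_6&0,D_4,D_6,E_6,E_7&D_6,E_7\\
D_4^2&(D_4,A_1^3)&0,D_4,D_6,E_6,E_7&D_4,D_6,E_6,E_7\\ \hline
\end{tabular}
\end{center}
In all three rows $\Phi_a=E_7$, so the axioms cannot tell them apart. The answer can also depend on $\Pi$ in a way that the diagram does not show. A quasisplit maximal subgroup of type $A_1^8$ can lie in a group with kernel $D_7$ for three of the four possible groups $\Pi$, but not for $\Pi=L_2(7)$.

Two of our tools are familiar from the study of a single group. Generic torsors are used to construct indices in \cite{PSe,PSt}. Twisting by abelian subgroups over Laurent series fields is the theory of loop torsors \cite{GP}; for the valuative argument of Lemma \ref{twist}, compare \cite[Proposition 3.1]{ORS}.

We do not treat the case $\Psi=\varnothing$ of a torus that is maximal connected. Among exceptional groups it arises only in type $E$. Such a torus is anisotropic, so it also lies outside the tables of \cite{S}.

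\section{Preliminaries}

\subsection{Pairs and torsors}

Central isogenies do not affect indices, so we take $G$ adjoint and describe its subgroups up to central isogeny. Let $T_0\subset H_0\subset G_0$ be the split groups over the prime field. Let $N_\Pi\subset\Aut(G_0)$ be generated by $H_0$ and the automorphisms that normalise $T_0$ and act on $X$ through $\Pi$. It is smooth, and $N_\Pi/H_0=\Pi$. The pairs of type $(\Psi,\Pi')$ with $\Pi'\le\Pi$ are the twists of $H_0\subset G_0$ by $N_\Pi$-torsors. In particular, $G$ contains such an $H$ whenever the Galois group acts on the roots of some maximal $k$-torus through $W(\Psi)\Pi$.

For a prime $\ell$, let $k_\ell$ be the fixed field of a Sylow $\ell$-subgroup of the absolute Galois group of $k$. Let $\kappa$ be $\mathbb F_{p^2}$ if $p>0$, and $\mathbb C((t))$ if $p=0$. Every connected reductive $\kappa$-group is quasisplit. Each $w\in\Aut(\Phi)$ is the action of a generator of the Galois group of $\kappa$ on a maximal torus of some form of $G_0$.

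Quadratic forms of even dimension are nonsingular, $\mathbb H$ is the hyperbolic plane, and $N_K$ or $N_{K/k}$ is the norm form of a separable quadratic extension. For Springer's theorems, the Arason--Pfister Hauptsatz and the standard facts on forms and involutions we refer to \cite{EKM,KMRT}.

\subsection{Tits algebras}\label{titsalg}

For an irreducible representation $V$ of a factor of $H$, let $[V]$ be the Brauer class of its Tits algebra, over the field of definition of its highest weight. We name representations by their dimensions. In types $E_6$ and $E_7$, let $\beta$ be the class $[27]$, respectively $[56]$, of $G$. We use three facts from \cite{T1}.
\begin{itemize}
\item The class of the fundamental weight of a white vertex is zero.
\item The class of the fundamental weight of a black vertex is that of the corresponding representation of the anisotropic kernel.
\item The class depends only on the central character, and it is additive. Hence an $H$-constituent of a $G$-module has the same class as the module, over any field that fixes its central character.
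\end{itemize}

\subsection{Twisting over Laurent series}

\begin{Lemma}\label{twist}
Let $H\subset G$ be a pair over $k_0$, and let $T$ be a maximal $k_0$-torus of $H$. Let $Y\le X$ contain $(1-\gamma)X$ for every $\gamma$ in the Galois group. Let $G_Y$ and $H_Y$ be the connected reductive subgroups that contain $T$ and have root systems $\Phi\cap Y$ and $\Psi\cap Y$. Then, over some extension of $k_0$, there is a pair $H'\subset G'$ of the same type such that a maximal $k_0$-split torus of $G_Y$ (resp.\ $H_Y$) is a maximal split torus of $G'$ (resp.\ $H'$).
\end{Lemma}

\begin{proof}
Replacing $Y$ by $Y+nX$ for a suitable $n$, we may assume that $X/Y$ is finite. The subgroup $\mu\subset T$ with character group $X/Y$ is then a product $\prod_{i=1}^r\mu_{n_i}$, and $G_Y=C_G(\mu)^\circ$. Over $k=k_0((t_1))\cdots((t_r))$, twist the pair by the $\mu$-torsor given by $s_i^{n_i}=t_i$. This is a flat torsor if $p$ divides some $n_i$. The Tits actions are unchanged, and the twisted group $G'$ contains $(G_Y)_k$.

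Let $Z$ be the $k_0$-variety of parabolic subgroups of $G$ whose type is that of a minimal parabolic $k$-subgroup of $G'$. Such a subgroup of $G'$ gives a $\mu$-equivariant morphism
$$\operatorname{Spec}k_0((s_1))\cdots((s_r))\to Z.$$
As $Z$ is proper, we can specialise $s_r,\dots,s_1$ to $0$ in turn. This gives a parabolic $k_0$-subgroup $P$ of that type which is normalised by $\mu$, and so contains $\mu$. Since $\mu$ is linearly reductive, it lies in a Levi $k_0$-subgroup of $P$. The split centre of this Levi subgroup lies in $G_Y$, and its dimension is the $k$-rank of $G'$. This proves the claim for $G$. The proof for $H$ is the same.
\end{proof}

\section{Combinatorial structures in exceptional type}\label{comb}

\subsection{Kernels}

We number vertices as in Bourbaki. By \cite[Table II]{T}, the kernels of $G$ other than $0$ and $\Lambda$ are as follows. There are none in type $G_2$.
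\begin{align*}
F_4&:\ B_3.\\
{}^1E_6&:\ A_2^2=\{1,3,5,6\},\ D_4=\{2,3,4,5\}.\\
{}^2E_6&:\ A_2^2,\ D_4,\ A_3=\{3,4,5\},\ A_5=A_2^2\cup A_3.\\
E_7&:\ 3A_1=\{2,5,7\},\ D_4,\ D_4A_1=3A_1\cup D_4,\ D_5A_1=\Lambda\setminus\{6\},\ D_6=\{2,\dots,7\},\ E_6.\\
E_8&:\ D_4,\ D_6,\ D_7=\{2,\dots,8\},\ E_6,\ E_7=D_6\cup E_6.
\end{align*}
We reserve the symbol $3A_1$ for the conjugacy class of $\{2,5,7\}$ in $E_7$. Three orthogonal roots of $A_7$ or of $E_6$ lie in a $D_4$ subsystem of $E_7$, so they are not in this class.

\subsection{The groups $\Pi$}

The maximal types $(\Psi,\Pi)$ are determined in \cite[\S2.4]{S}. They form the first two columns of our tables. We identify the stabiliser of $\Delta$ with $\operatorname{Stab}(\Psi)/W(\Psi)$, and we write $\pm$ for the subgroup generated by the class of $-1$. Four cases need more notation.
\begin{itemize}
\item For $A_2^3$ and $D_4$ in $E_6$, the stabiliser is $\la c,s\ra\times\la-1\ra$. Here $\la c,s\ra\cong S_3$ is the part in $W$, with $c^3=s^2=1$. On $A_2^3$ the element $s$ exchanges the first two factors and induces the graph automorphism of the third.
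\item For $D_4^2$ in $E_8$, write $X=\{(x,y)\in D_4^*\oplus D_4^*:x\equiv y \bmod D_4\}$. The stabiliser is $\la c,s\ra\times\la\sigma\ra$, where $\la c,s\ra$ acts diagonally by graph automorphisms and $\sigma(x,y)=(y,x)$. The roots negated by $\sigma$ form a $D_4$, and those negated by $\sigma s$ form an $A_1^4$.
\item For $A_2^4$ in $E_8$, the group $\Pi$ is an irreducible subgroup of $\GL_2(3)$. It contains an element with square $-1$.
\item For $A_1^8$ in $E_8$, the group $\Pi\le\mathrm{AGL}_3(2)$ either contains the translation group $2^3$ or is a transitive copy of $L_2(7)$.
\end{itemize}
In the last case let $\Delta=\{\delta_x:x\in\mathbb F_2^3\}$. The vectors $e_\chi=\frac14\sum\chi(x)\delta_x$, for the characters $\chi$ of $\mathbb F_2^3$, are standard orthonormal coordinates for $E_8$. The $14$ vectors $\pm e_\chi$ with $\chi\neq1$ correspond to the affine planes.

For $\Gamma\le\Aut(\Phi)$, let $\Phi_\Gamma$ be the set of roots orthogonal to $X^\Gamma$. Put $I_\Gamma=\sum_{\gamma\in\Gamma}(1-\gamma)X$. Roots in type $E$ have norm $(\alpha,\alpha)=2$.

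\begin{Lemma}\label{noroots}
Let $\Phi$ be of type $E$. Then $I_\Gamma$ contains no root in each of the following cases.

\noindent $(i)$ $\Gamma$ is generated by the longest element of a subgroup $W(D_4)$.

\noindent $(ii)$ $\Gamma=\la\omega\ra$, where $\omega\in W(E_6)$ has order $3$ and $\Phi_\Gamma=E_6$; or $\Phi=E_6$ and $\Gamma=\la c\ra$, so that $\Phi_\Gamma=A_2^2$.

\noindent $(iii)$ $\Phi=E_8$ and $\Gamma\le2^3$. Here $\Phi_\Gamma=D_4$, $D_6$, $D_7$ for $|\Gamma|=2,4,8$.
\end{Lemma}

\begin{proof}
In $(i)$ and $(ii)$ let $\gamma$ generate $\Gamma$. On the span of $\Phi_\Gamma$, the map $1-\gamma$ multiplies norms by $4$, respectively $3$. The non-zero projections of $X$ to this span have norm at least $1$, respectively $4/3$. So the non-zero vectors of $I_\Gamma$ have norm at least $4$.

In $(iii)$, a non-trivial translation negates four of the $e_\chi$. The indicator vectors of these seven sets, together with $0$, form a subgroup of $\mathbb F_2^8$. So a vector of $I_\Gamma$ has integer coordinates, of which $0$ or $4$ are odd.
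\end{proof}

\begin{Lemma}\label{four}
Let $\Phi=E_8$. Let $\Psi=A_4^2$ with $\Pi=\Z_4$, or $\Psi=A_2^4$, or $\Psi=D_4^2$ with $\Pi$ exchanging the factors. Then $W(\Psi)\Pi$ contains an element of a subgroup $W(D_7)$ whose signed cycles are negative, of lengths $2,2,2,1$.
\end{Lemma}

\begin{proof}
Let $w_\Theta$ denote the longest element of $W(\Theta)$. In each case $\Psi=\Psi^1\Psi^2$, and some $\tau\in\Pi$ exchanges $\Psi^1$ and $\Psi^2$ and satisfies $\tau^2=-w_\Psi$. Then $j=\tau w_{\Psi^1}$ has square $-1$. Take $\alpha\in\Psi^1$. The element $js_\alpha$ fixes $\alpha-j\alpha$, which has norm $4$, so it lies in a subgroup $W(D_7)$. Its characteristic polynomial there is $(x^2+1)^3(x+1)$, and this determines its signed cycle type.
\end{proof}

\begin{Lemma}\label{klein}
Let $\Psi=A_1^8$ and $\Pi=L_2(7)$. A Sylow $2$-subgroup of $\Pi$ contains Klein four-groups $V$ and $V'$ with the following properties.

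\noindent $(i)$ $\Phi_V=D_6$. The group $V$ has three regular orbits on the $12$ weights of the natural module, and each of its involutions acts as $-1$ on exactly one of them.

\noindent $(ii)$ $\Phi_{V'}$ contains no $D_4$.
\end{Lemma}

\begin{proof}
The involutions of $\Pi$ act freely on $\mathbb F_2^3$. The group $\Pi$ is transitive on the seven directions of planes. An orbit of seven planes would cover each point $7/2$ times, so $\Pi$ is transitive on all $14$ planes. The stabiliser of a plane is alternating of order $12$, so each involution fixes exactly two planes. Of the two classes of Klein four-groups, exactly one stabilises a plane. Take $V$ in this class and $V'$ in the other.

The fixed space of $V$ is spanned by two orthogonal roots, so $\Phi_V=D_6$. The group $V$ acts freely on the remaining $12$ planes. Each orbit is stable under $-1$, since $V$ fixes no non-zero vector in the span of $D_6$. Each involution has trace $-2$ on this span. This gives $(i)$.

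Let $v_1,v_2$ be the two orbit sums of $V'$ on $\Delta$. If $\Phi_{V'}$ contained a $D_4$, then $(v_1\pm v_2)/2$ would be orthogonal vectors of norm $4$ in the complementary $D_4$ lattice. Two such vectors are congruent modulo $2X$. So $v_2/2\in X$, which means that the orbits of $V'$ are planes. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{general}}

\subsection{Proof of Theorem \ref{general}$(i)$}

Let $(\Delta_0,\Lambda_0)$ be the pair of unions in the statement, and put $N=N_\Pi$. Let $Z$ be the product of the varieties of parabolic subgroups of $H_0$ and of $G_0$ with Levi types $\Delta_0$ and $\Lambda_0$. Both sets are $\Pi$-stable, so $N$ acts on $Z$. Embed $N$ in some $\GL_n$ and put $U=(\GL_n\times Z)/N$.

The variety $U$ is smooth and irreducible. It carries the $N$-torsor $\GL_n\times Z\to U$, and the twist of $Z$ by this torsor has a section. Conversely, by Hilbert's Theorem 90, every $N$-torsor over a field $k$ for which the twist of $Z$ has a $k$-point is the fibre at some $k$-point of $U$. This applies to the $r$ given pairs.

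Let $H\subset G$ be the pair at the generic point of $U$. Its Tits action has image $\Pi$, because $(\GL_n\times Z)/H_0$ is irreducible. Its kernels are contained in $\Delta_0$ and $\Lambda_0$. Suppose that a $\Pi$-orbit $O$ in one of these two sets is white. The corresponding scheme of parabolic subgroups is proper over $U$ and has a point over the generic point. As $U$ is regular, it has a point over every field-valued point of $U$. So $O$ is white in each of the $r$ given pairs. This contradicts the definition of $(\Delta_0,\Lambda_0)$. \qed

\subsection{Proof of Theorem \ref{general}$(ii)$}

If $\Psi$ is closed, then $H_0$, $G_0$ and $N_\Pi$ are smooth group schemes over $\Z$. Let $k$ have characteristic $p>0$, and let $R$ be a complete discrete valuation ring of characteristic $0$ with residue field $k$. An $N_\Pi$-torsor over $k$ lifts to $R$, and the Galois image in $\Pi$ is the same over the fraction field. The schemes of parabolic subgroups are smooth and proper over $R$. So they have a point over $k$ if and only if they have one over the fraction field. \qed

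\subsection{Proof of Theorem \ref{general}$(iii)$}

Apply Lemma \ref{twist} with $Y=\Z\Psi$ in the first case, and with $Y$ the kernel of the homomorphism in the second. In both cases $G_Y=H_Y=H$. So $H'$ and $G'$ share the maximal split torus $S_H$. \qed

\section{Proof of Theorem \ref{main}: the obstructions}\label{obstr}

In this section we show that every admissible embedding is in the tables. By Theorem \ref{general}$(ii)$ we may assume that $\operatorname{char}k=0$, unless $\Psi$ is not closed. For the three subsystems that are not closed we use only (O3) for $B_2\subset B_3$ and (O5) for $G_2$. Those two arguments hold in every characteristic.

\subsection{The rows}

Restrict the adjoint module, and the modules $27$ and $56$, to $H$. By \S\ref{titsalg} we obtain the following relations.
\begin{center}
\begin{tabular}{L L}
G_2& A_2:\ [3]=0;\qquad A_1\tA_1:\ [2]=[2'].\\
F_4& B_4:\ [16]=0;\qquad D_4:\ [8]=0;\qquad C_3A_1:\ [6]=[2];\qquad A_2\tA_2:\ [3]=\pm[3'].\\
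E_6& A_5A_1:\ [20]=[2],\ \beta=\pm[15];\qquad D_5:\ [16]=0;\qquad D_4:\ [8]=0\text{ if }-1\notin\Pi;\\
& A_2^3:\ [3]+[3']+[3'']=0,\ \beta=\pm([3]-[3']).\\
E_7& D_6A_1:\ [32]=[2];\qquad A_7:\ [70]=0;\qquad E_6:\ [27]=0;\\
& A_5A_2:\ [15]=\pm[3],\ \beta=[20];\qquad D_4A_1^3:\ \beta=\operatorname{cor}[2],\ [8]=[2]+\beta.\\
E_8& E_7A_1:\ [56]=[2];\qquad D_8:\ [128]=0;\qquad E_6A_2:\ [27]=\pm[3];\\
& A_4^2:\ [5']=\pm2[5];\qquad D_4^2:\ [8]=[8'].
\end{tabular}
\end{center}
Here $32$ and $128$ are the half-spin modules that occur in the adjoint module. For $D_4\subset E_6$ with $-1\notin\Pi$, pass to the cubic field over which $[8]$ is defined. Then $\Pi$ becomes $1$, $\la s\ra$ or $\la-s\ra$. In the first two cases it fixes an $8$-dimensional constituent of $27$, so $[8]$ is killed by $2$ and by $3$. In the third it fixes such a constituent of the adjoint module.

Now run through the indices of $H$ in \cite[Table II]{T}, using the first two facts of \S\ref{titsalg}. For $D_6A_1$ and $D_8$ we also use two facts on forms of trivial discriminant. Such a form is isotropic if it has dimension $6$ and Clifford invariant of index at most $2$, or dimension $10$ and trivial Clifford invariant. The kernels $\Psi_0$ that survive are the rows of the tables. Where an index of type $D_6$ or $D_8$ has two orientations, the relation determines which one is meant.

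The column $\Phi_a$ is computed from its definition, as in the appendix of \cite{S}. We omit the row $\Psi_0=0$ whenever its $\Phi_a$ contains no non-zero kernel of $G$.

\subsection{The entries}

Put $L=C_G(S_H)$ and $M=C_H(S_H)$, so that $M/S_H$ is anisotropic. The \emph{candidates} for $\Lambda_0$ in a row are the kernels contained in a conjugate of $\Phi_a$. In type $E_6$ they are those of inner type if $\Pi\le W$, and those of outer type otherwise. The last column of the tables says which of the following obstructions remove the missing candidates.

\medskip\noindent\textbf{(O1)} A component of $\Phi_a$ that lies in $\Psi_0$ is black in $G$. This is axiom $(A.4)$, proved in \cite[Theorem 1$(i)$]{S}.

\medskip\noindent\textbf{(O2)} In these rows the relations above give $\beta\ne0$. So vertex $1$ of $E_6$, or vertex $7$ of $E_7$, is black.

\medskip\noindent\textbf{(O3)} For each candidate to be removed, the largest factor of $L$ is isogenous to $\SO(q)$ for a quadratic form $q$. The largest factor of $M$ acts on a subspace $U$ of the quadratic space, and trivially on its complement. It acts either as $\SO(q|_U)$, or as $\SU(h)$ where $q|_U$ is the trace form of $h$. In both cases $q|_U$ is anisotropic. Hence \emph{the Witt index of $q$ is at most the codimension of $U$}.

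A factor $A_3$ has $\dim U=6$ or $8$. The distinction matters only for the candidate $3A_1$ in the row $(A_3,0)$ of $A_5A_2$. There the $6$-dimensional module of $A_3$ has class $[20]=\beta\ne0$, so $\dim U=8$.

\medskip\noindent\textbf{(O4)} In these rows $M=(L^\theta)^\circ$ for an involution $\theta$. It is determined by $M$, so it is defined over $k$. We claim that \emph{$\Lambda_0$ contains the black vertices of the Satake diagram of $\theta$}; compare \cite{HW}.

Let $P$ be a minimal parabolic $k$-subgroup of $L$. If $\theta(P)$ is not opposite to $P$, then $P\cap\theta(P)$ has a non-trivial unipotent radical. The canonical parabolic subgroup that \cite{BT} attaches to this radical is proper, $\theta$-stable and defined over $k$. It has a $\theta$-stable Levi $k$-subgroup. The sum of the coroots of its unipotent radical is then a $k$-cocharacter of $M$ that is not central in $L$, which is impossible. So $\theta(P)$ is opposite to $P$. Over $\overline k$, the minimal parabolic subgroups with this property have the type given by the Satake diagram. This proves the claim.

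In our numbering the black vertices are as follows.
\begin{center}
\begin{tabular}{L|L|L|L|L|L|L|L}
\Phi_a&A_5&E_6&E_7&E_7&E_8&D_6&D_6\\
\Psi_0&A_3A_1&D_5&D_6A_1&E_6&E_7A_1&D_4A_1^2&A_5\\ \hline
&4&3,4,5&2,5,7&2,3,4,5&2,3,4,5&2,3&2,5,7\text{ or }3,5,7
\end{tabular}
\end{center}
In the last column the black vertices span a subsystem conjugate to one in $\Psi_0$. So they are $3,5,7$ when $\Psi$ is $A_7$ or $E_6$.

\medskip\noindent\textbf{(O5)} These obstructions come from field extensions.

(a) \emph{Passing to $k_2$.} By Springer's theorem, the kernels $G_2$, $B_3$, $A_3$, $D_4$, $D_4A_1$, $D_5A_1$ and $D_7$ do not change over $k_2$. Nor does the kernel $D_6$ in type $E_8$. An involution that becomes hyperbolic over an extension of odd degree is hyperbolic \cite{BL}. So $A_5$ does not become $0$, and $D_6$ in type $E_7$ does not become $0$ or $3A_1$. An anisotropic group of type $E_7$ with trivial Tits algebras has no parabolic subgroup of Levi type $E_6$ over an extension of odd degree \cite{GS}. So the kernel $E_7$ in type $E_8$ does not shrink into $E_6$.

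We apply this to $\tA_2$, $A_2\tA_2$, $A_5A_2$, $A_8$, $E_6A_2$ and $A_4^2$ with $\Pi=1$, to $A_2^3$ with $\Pi\le\la c,-s\ra$, and to quasisplit $D_4^2$ with $\Pi=\la c,\sigma s\ra$. Over $k_2$ the algebras of odd degree split, $\Pi$ becomes a $2$-group, and a group of type ${}^1E_6$ has kernel $0$ or $D_4$. So the kernel of $G$ over $k_2$ lies in $3A_1$ for anisotropic $A_5A_2$, lies in $D_4$ for anisotropic $E_6A_2$, and is $0$ in the other cases.

(b) \emph{Passing to $k_3$.} A kernel $E_6$ in type $E_7$ or $E_8$ is the group of norm isometries of an Albert division algebra, which remains division over $k_3$. Consider $A_7$, $D_8$, $A_4^2$ and the row $A_6$ of $A_8$. In these cases $H$, and hence $G$, splits over $k_3$. For $A_1^7$ and $A_1^8$, the group $H$ becomes quasisplit and $|\Pi|\le3$, so $\Phi_a$ has rank at most $4$. This removes $E_6$ in all of these cases.

(c) \emph{Quadratic extensions of $k_2$.} An anisotropic form of dimension $2n$ that becomes hyperbolic over a quadratic extension $K$ is a multiple of $N_K$. Its discriminant is then trivial exactly when $n$ is even. So a kernel $D_7$, or a kernel $D_4$ in type ${}^2E_6$, is not split by a quadratic extension of $k_2$.

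But $G$ is split by such an extension for $A_8$ and $A_4^2$ with $\Pi=\pm$, and for $A_2^3$ with $\Pi=\pm$ or $\la-c\ra$, because $H$ is. By Lemma \ref{klein}$(ii)$, $G$ is also split by such an extension for quasisplit $A_1^8$ with $\Pi=L_2(7)$.

\medskip\noindent\textbf{(O6)} This removes the candidate $0$. An anisotropic reductive subgroup of a split group meets a Borel $k$-subgroup in a finite group, so its dimension is at most $|\Phi|/2$. This deals with $A_2\subset G_2$ and with $B_4,D_4\subset F_4$.

The other cases follow from the next proposition. For $D_4\subset E_6$, note that a quasisplit group of type $E_6$ is a subsystem subgroup of the split group of type $E_7$ \cite{Ga}. For $D_4^2\subset E_8$, an isotropic factor contains a split root subgroup $\SL_2$, whose centraliser in the split group $G$ is split of type $E_7$.

\begin{Proposition}\label{hard}
Let $\operatorname{char}k=0$.

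\noindent $(i)$ Let $G$ be split of type $E_7$. Let $D$ be a $k$-subgroup which over $\overline k$ is a subsystem subgroup of type $D_4$. Then $D$ is isotropic.

\noindent $(ii)$ Let $G$ be split of type $E_8$, and let $H$ be a $k$-subgroup of maximal rank and of type $E_6A_2$. Then its factor of type $E_6$ is isotropic.
\end{Proposition}

\begin{proof}
$(i)$ The group $C=C_G(D)^\circ$ is isogenous to $R_{J/k}\SL_1(Q)$. Here $J$ is the cubic \'etale algebra that describes the Tits action of $D$, and $Q$ is a quaternion algebra over $J$ with $\operatorname{cor}Q=\beta=0$.

Suppose that $J$ is not a field. Then $C$ has a $k$-factor of type $A_1$, whose centraliser has type $D_6$. The rows for $D_6A_1$ do not use (O6), and they show that the involution of degree $12$ of this group is hyperbolic. It is an orthogonal sum of parts of degrees $8$ and $4$, and $D$ belongs to the first. So $D$ is isotropic. From now on let $J$ be a field.

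\emph{Step 1: $D$ is quasisplit over any extension $K/k$ of degree at most $2$ that splits $Q$.} Over $K$, the group $C$ contains a diagonal split torus. The derived group of its centraliser is split of type $E_6$ and contains $D$. So $D$ fixes an element of non-zero norm in the split Albert algebra. Every isotope of that algebra is split, so $D$ lies in a split group of type $F_4$. By the dimension bound above, $D$ is isotropic. It is trialitarian and $[8]=0$, so it is quasisplit.

We may therefore assume that $Q$ is a division algebra. Since $\operatorname{cor}Q=0$, some quadratic extension $K$ of $k$ splits $Q$ \cite[(43.9)]{KMRT}.

\emph{Step 2: two hermitian forms.} Choose a Borel subgroup of $D_K$ opposite to its conjugate; for this device see \cite{Ch}. The intersection is a maximal $k$-torus. The Galois group acts on its roots by graph automorphisms multiplied by the character of $K$. The six roots fixed by the graph automorphisms give a $k$-subgroup $A$ of type $A_2$ that is split by $K$. So $A=\SU(h)$ for a ternary hermitian form $h$ over $K$. Let $\pi$ be the $3$-fold Pfister form of which the trace form of $h$ is a neighbour. Given $K$, it determines $A$ \cite[(19.6)]{KMRT}.

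The group $A'=C_G(A)^\circ$ has type $A_5$ and trivial Tits algebras. So it is isogenous to $\SU(h')$, where $h'$ has rank $6$ and its trace form $q'$ lies in $I^3k$. As $C\subset A'$, we have $h'=\tr_{J/k}(h'')$ for an anisotropic binary hermitian form $h''$ over $KJ$.

Over $k_2$, the pair $AA'\subset G$ is the twist of the quasisplit pair by the torsor $(h,h')$ under $\SU_3\times\SU_6$, with $h$ suitably scaled. Both factors have Dynkin index $1$. So the Rost invariant of $G$ is $e_3(\pi)+e_3(q')$ \cite[\S31.B]{KMRT}, and this is zero. Hence $q'\equiv\pi\bmod I^4k$. By the Hauptsatz, $q'$ is hyperbolic over $k(\pi)$. Its anisotropic part is thus a multiple of $\pi$, and so $q'$ is isotropic.

It follows that $h''=\la b,c\ra$ with $b,c\in J^\times$ and $\tr_{J/k}(c)=0$. Then $h'$ is Witt equivalent to $\tr\la b\ra\perp\la x\ra$ for some $x\in k^\times$, and the trace form of the latter is similar to $\pi$. Therefore $A\cong\SU(\tr\la b\ra)$.

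\emph{Step 3: a second subgroup of type $A_2$.} The forms $\tr\la b\ra$ and $\tr\la b,c\ra$ define maximal $k$-tori $T_A\subset A$ and $T'\subset A'$. Let $a_i$, and $b_i,c_i$, be the weights of the natural modules, indexed by the three embeddings of $J$. The Galois group permutes the indices and multiplies by the character of $K$. The roots of $C$ are $\pm(b_i-c_i)$. After changing the sign of all $a_i$ if necessary, those of $D$ are $a_i-a_j$ and $\pm(a_i+b_j+c_j)$. The roots $\gamma_i=a_i+b_i+c_i$ have sum $0$ and span a Galois-stable subsystem $A_2$. Let $B\subset D$ be the corresponding $k$-subgroup.

We claim that $B$ is isotropic over $k_2$. There $J=k_2\times F$ with $F$ quadratic \'etale, and we let the index $3$ belong to the first factor. Write $c=c_0(1,y)$ with $y\in F^\times$, so that $1+\tr_F(y)=0$. Over $F$ the Galois group acts on $X$ by $\pm1$. So each root $\alpha$ defines a subgroup $\SU\la1,\phi(\alpha)\ra$, where $\phi:X\to F^\times/N(KF)^\times$ is a homomorphism. (It is the class in $H^1(F,T_AT')$ that measures the difference from the twist of $G_0$ by a Chevalley involution.) Now $\phi(a_1-a_3)=\phi(b_1-b_3)$ and $\gamma_2\equiv\gamma_1-\gamma_3\bmod2X$. Hence
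$$\phi(\gamma_2)=\phi(c_1-c_3)=y.$$
Over $k_2$, the group $B$ is the special unitary group of a ternary hermitian form over a quadratic \'etale algebra $K'$ with $K'F=KF$. Its torus decomposes this form, up to a scalar, as $\la1\ra\perp\tr_F\la y'\ra$. Here $y'=\phi(\gamma_2)$, up to conjugation and norms from $KF$. So the form is $\la1\ra\perp\tr_F\la y\ra$, which is isotropic.

\emph{Step 4: removing the Tits algebra of $B$.} As $\gamma_i$ restricts to $a_i$, the torus $T_A$ maps isomorphically onto a maximal torus of the adjoint group of $B$. The quasisplit inner form of $B$ has a torus of the same type, because it is the unitary group of the isotropic form $\tr\la c\ra$ over the relevant quadratic algebra. So twisting by some $\xi\in H^1(k,T_A)$ kills the Tits class of $B$. That class is $3$-torsion, and twisting changes it additively. So we may take $\xi$ of $3$-power order.

Then $\xi$ is trivial over $k_2$. By Springer's theorem it is trivial in $H^1(k,\SU(h))$, and so ${}_\xi D\cong D$. The subgroup ${}_\xi B$ of ${}_\xi D$ is the special unitary group of a hermitian form, and it is isotropic over $k_2$. Hence it is isotropic over $k$. This proves $(i)$.

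$(ii)$ First work over $\overline k$. Choose a subsystem subgroup $DD'$ of type $D_4^2$ with $D\subset E_6$ and $A_2\subset D'$. The component of $x\in\operatorname{Lie}(G)$ in $27\otimes3$ is a linear map $x_1:3^*\to27$.

Let $O'$ be the set of root elements $x$ of $\operatorname{Lie}(D')$ for which $x_1$ is injective. It is open in the $10$-dimensional minimal orbit. It is also non-empty: take a nilpotent matrix of rank one with no zero entries in the subalgebra $\mathfrak{sl}_3$ whose roots are the analogues of the $\pm\gamma_i$. For $x\in O'$ the image of $x_1$ is the $3$-dimensional space $27^D$, whose pointwise stabiliser in $E_6$ is $D$. So $D=C_{E_6}(x)$.

The $H$-conjugates of $D$ form a family of dimension $86-38=48$, and the corresponding sets $O'$ are disjoint. So their union is dense in the $58$-dimensional minimal orbit of $G$. As $G$ is split, this union contains a $k$-point $x$. Then $D=C_{E_6}(x)$ is defined over $k$. By the Jacobson--Morozov theorem, applied in $C_G(D)$, it commutes with a split root subgroup $\SL_2$. So $D$ lies in a split group of type $E_7$, and it is isotropic by $(i)$.
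\end{proof}

This proves that every admissible embedding is in the tables.

\section{Existence results}\label{exist}

We now realise each entry of the tables in characteristic $p$. The split pair gives $(0,0)\in\cA_p(1)$, and so $(0,0)\in\cA_p(\Pi)$ for every $\Pi$.

Every unmarked entry is a union, as in Theorem \ref{general}$(i)$, of marked entries for the same $\Psi$ and for subgroups of $\Pi$. For example, take $E_6A_2$ with $\Pi=\pm$. The entry $0$ in the row $(A_5,A_2)$ is the union of the entries $0$ in the rows $(A_3,A_2)$ and $(A_2^2,A_2)$.

So it suffices to construct the marked entries. A construction may produce a pair for a subgroup of $\Pi$. The entry is then its $\Pi$-saturation, which is admissible by Theorem \ref{general}$(i)$.

\subsection{Entries marked $\mathsf i$, $\mathsf s$ and $\mathsf z$}

\noindent$[\mathsf i]$ Every exceptional index of inner type occurs over an extension of any given field \cite[Theorem 4]{PSt}. The kernel $A_3$ in type ${}^2E_6$ is provided by $[\mathsf r]$ below. Take $G$ with kernel $\Lambda_0$, and a maximal torus containing a maximal split torus. Choose $\Psi$ stable under the Tits action of $G$ and having $\la\Lambda_0\ra$ as a Levi subsystem. This gives a pair with $\Psi_0=\la\Lambda_0\ra$, as in \cite[Corollary 1]{S}.

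\medskip\noindent$[\mathsf s]$ For the entries $0$ we use $\Pi=1$ and a Levi subsystem $\Psi_0$ of $\Psi$ such that $\Psi_0\subset\Phi_a$ is one of the following:
\begin{align*}
\ell=2:&\quad A_1\tA_1\subset G_2,\ A_1^2\tA_1\subset B_3,\ A_1^4\subset D_4,\ A_3^2\subset D_6,\ A_7\subset E_7,\\
&\quad\text{and, if }p=2,\ \tA_1^2\subset B_2,\ \tA_3\subset C_3,\ C_4\subset F_4,\ \widetilde D_4\subset F_4;\\
\ell=3:&\quad A_2\tA_2\subset F_4,\ A_2^3\subset E_6,\ A_8\subset E_8,\ \text{and, if }p=3,\ \tA_2\subset G_2;\\
\ell=5:&\quad A_4^2\subset E_8.
\end{align*}
Let $M$ be the subgroup with roots $\Psi_0$ in the split simply connected group with roots $\Phi_a$. Then $M$ is adjoint of type $C_4$ or $D_4$, or else $M=\SL_n^r/\mu_\ell$ with $\mu_\ell$ mapping injectively to each factor. So $M$ has a torsor whose natural algebras are all division algebras: use the non-trivial powers of the class of a tensor product of generic cyclic algebras of degree $\ell$.

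Twist $H_0\subset G_0$ by this torsor. Then $G$ has trivial Tits algebras. By the index reduction formula \cite{MPW}, division algebras remain division over the function field of its variety of Borel subgroups. Over that field $G$ is split, and $H$ has kernel $\Psi_0$.

One more entry has this mark, namely $3A_1$ in the row $A_3^2$ of $A_7$. Twist by the $\SL_8/\mu_4$-torsor of an algebra of index and exponent $4$, so that $\beta\neq0$. Pass to the function field of the variety of parabolic subgroups of Levi type $3A_1$. The kernel of the map on Brauer groups is generated by the classes of the white vertices $1,3,4,6$ \cite{MT}, which are zero. So the exponent is still $4$, and $\beta$ is still non-zero.

\medskip\noindent$[\mathsf z]$ Apply Theorem \ref{general}$(iii)$ to the pair that gives the first entry of the row. If that pair comes from $[\mathsf s]$, do this before saturating.

\subsection{Entries marked $\mathsf q$ and $\mathsf r$}

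In these rows $-1\in W(\Psi)\Pi$. Let $S$ be a set of pairwise orthogonal roots such that
\begin{equation}\label{closed}
\Phi\cap(2X+\Z S)=\pm S.
\end{equation}
Apply Lemma \ref{twist} over $\kappa$, to a torus of type $-1$ and to $Y=2X+\Z S$. The group $G_Y$ has anisotropic centre and split factors of type $A_1$, and so does $H_Y$. We obtain a pair whose kernels have root systems
$$\Psi\cap(S\cap\Psi)^\perp\qquad\text{and}\qquad\Phi\cap S^\perp.$$

\noindent$[\mathsf q]$ In type $E$, condition \eqref{closed} holds whenever $|S|\le2$. For $|S|=1,2$ the kernel of $G$ is $D_6$, $D_4A_1$ in type $E_7$, and $E_7$, $D_6$ in type $E_8$. We take for $S\cap\Psi$ the successive highest roots that cut out $\Psi_0$. For $A_1^7$ and $A_1^8$ we take any $S\subset\Psi$ of the right size. A root outside $\Psi$ is needed only for the two entries $D_4A_1$.

In types $G_2$ and $F_4$, the empty set gives an anisotropic $G$. In type $F_4$, a single short root gives $B_3$, and the four positive long roots in one class modulo $2X$ give $0$. We take $S$ disjoint from $\Psi$ if $\Psi_0=\Psi$, and meeting $\Psi$ in one root otherwise.

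\medskip\noindent$[\mathsf r]$ Let $\mathfrak h\subset\mathfrak g$ be real forms, with $\mathfrak g$ of type $E$, that share a compact Cartan subalgebra. The compact roots are those killed by a homomorphism $\epsilon:X\to\{\pm1\}$. Take a maximal orthogonal set of non-compact roots of $\Psi$, and extend it to a maximal such set $S$ in $\Phi$.

Let $\alpha$ be a root congruent modulo $2X$ to a sum of $j$ elements of $S$. Comparing norms modulo $4$ shows that $j$ is odd, so $\alpha$ is non-compact. Its inner products with $S$ are even, so $\alpha\in\pm S$ by maximality. Thus \eqref{closed} holds. By the theory of Cayley transforms \cite[VI.7]{Kn}, the two kernels are those of $\mathfrak h$ and $\mathfrak g$. So the real embedding of indices is admissible in every characteristic.

We use the following real forms. They are well known \cite{DM}, and each can be checked by counting compact roots.
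\begin{center}\small
\begin{tabular}{L|L|L}
\mathfrak g&\Lambda_0&\mathfrak h\\ \hline
\fe_{6(2)}&0&\su(6)+\su(2),\ \su(4,2)+\su(2),\ \so^*(10)+\fu,\ 2\su(3)+\su(2,1)\\
\fe_{6(-14)}&A_3&\su(5,1)+\su(1,1),\ \so(10)+\fu,\ \so(8,2)+\fu,\ \so^*(10)+\fu,\\
&&\su(3)+2\su(2,1)\\
\fe_{7(7)}&0&\su(5,1)+\su(3)\\
\fe_{7(-5)}&3A_1&\so(12)+\su(2),\ \su(6,2),\ \fe_{6(-14)}+\fu,\ \su(4,2)+\su(2,1),\\
&&\su(4,2)+\su(3),\ \su(6)+\su(2,1)\\
\fe_{7(-25)}&D_4&\su(6,2),\ \fe_{6(-14)}+\fu,\ \fe_6+\fu,\ \su(3,3)+\su(3),\ \su(5,1)+\su(2,1)\\
\fe_{8(8)}&0&\so(16),\ \su(8,1),\ \fe_{6(-14)}+\su(3),\ 2\su(4,1),\ \su(5)+\su(4,1),\\
&&2\su(3)+2\su(2,1)\\
\fe_{8(-24)}&D_4&\fe_7+\su(2),\ \su(6,3),\ \su(7,2),\ \fe_{6(2)}+\su(3),\ \fe_{6(-14)}+\su(2,1),\\
&&\fe_6+\su(2,1),\ \su(4,1)+\su(3,2),\ \su(5)+\su(3,2),\ \su(3)+3\su(2,1)
\end{tabular}
\end{center}
For $\Psi=D_4$, $D_4A_1^3$ and $D_4^2$ we use the subalgebras $\so^*(8)\subset\so^*(10)$, $\so(8)\subset\so(10)$, $\so(8)+\so(4)\subset\so(12)$ and $2\so(8)\subset\so(16)$.

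\subsection{Entries marked $\mathsf t$}

Let $\Gamma\le W(\Psi)\Pi$ be as in Lemma \ref{noroots}. By Theorem \ref{general}$(i)$ with $\Psi=\varnothing$, some group has a maximal torus with Galois image $\Gamma$. Lemma \ref{twist} with $Y=I_\Gamma$ then gives a pair with kernels $\Psi\cap\Phi_\Gamma$ and $\Phi_\Gamma$.

Case $(i)$ of Lemma \ref{noroots} gives the entry $D_4$ for $A_2^3$, using the product of $s$ and the longest element of the third factor. It gives the entry $D_4$ for $D_4^2$, using $\sigma$. Case $(iii)$ gives the entries for $A_1^8$. Case $(ii)$ with $c$ gives the entries $A_2^2$ with $\Psi_0=0$. The coset $W(D_4)c$ in $W(E_6)$ contains an element $\omega$ as in case $(ii)$. This gives the entries $E_6$ for $D_4A_1^3$ and $D_4^2$.

There remains the entry $A_2^2$ for anisotropic $D_4\subset E_6$. Work over $\kappa$ with a torus of type $\omega$. Put $Y=(1-\omega)X+\Z\delta$ for a root $\delta\notin\Psi$. The non-zero vectors of $(1-\omega)X$ have norm at least $6$. Let $\alpha$ be a root congruent to $\delta$. Since $\delta+\omega\delta+\omega^2\delta=0$, some $(\alpha,\omega^i\delta)$ is non-negative, and then $\alpha=\omega^i\delta$. So $\Phi\cap Y=\{\pm\omega^i\delta\}$. Thus $H_Y$ is an anisotropic torus, and the derived group of $G_Y$ is split of type $A_2$. By Lemma \ref{twist} the kernels are $D_4$ and $A_2^\perp=A_2^2$.

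\subsection{Entries marked $\mathsf b$}

Let $q$ be a quadratic form of trivial discriminant. If $q$ has dimension $14$ and trivial Clifford invariant, twisting gives a group $G(q)$ of type $E_8$. It has a Levi subgroup with derived group $\Spin(q)$, contained in a subgroup $\Spin(q\perp\mathbb H)$. If $q$ has dimension $10$ and its Clifford invariant is a quaternion algebra $Q$, we get in the same way a group $G(q)$ of type $E_7$. The corresponding subgroups are $\Spin(q)\SL_1(Q)\subset\Spin(q\perp\mathbb H)\SL_1(Q)$.

We work over $k=k_0((t_1))\cdots((t_4))$. A sum of anisotropic $k_0$-forms, scaled by distinct square-free monomials in the $t_i$, is anisotropic over $k$.

\medskip\noindent\emph{(1) Differences of Pfister forms.} Let $K\neq K'$ be quadratic extensions of $k_0$. Put
$$\pi=\la1,t_1,t_2,t_1t_2\ra N_K,\qquad n=\la1,t_3\ra N_{K'},\qquad\pi'=\la1,t_4\ra n.$$
The form $N_K\perp-N_{K'}$ has Witt index $1$. So the anisotropic parts $q_6$, $q_{10}$, $q_{14}$ of the forms $\la1,t_1\ra N_K\perp-n$, $\pi\perp-n$, $\pi\perp-\pi'$ have dimensions $6$, $10$, $14$.

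The groups $G(q_{10})$ and $G(q_{14})$ have kernels $D_5A_1$ and $D_7$. The decompositions $\pi\perp-n$ and $\pi\perp-\pi'$ show that they contain anisotropic subgroups of inner types $D_4A_1^3\supset A_1^7$ and $D_4^2\supset A_1^8$. This gives the entries with $\Psi_0=\Psi$ for these four subsystems.

Both anisotropic kernels contain $A=\SU\la t_1,t_2,t_1t_2\ra$. The group $AC_G(A)^\circ$ has outer type $A_5A_2$, respectively $E_6A_2$. It contains a maximal split torus of $G$, so $\Phi_a=\la\Lambda_0\ra$. In each case only one row has this $\Phi_a$.

The groups $G(q_6\perp n)$ and $G(q_{10}\perp n)$ have kernels $3A_1$ and $D_4$. Let $A$ be a simple factor of $\Spin(n)$, and put $H=AC_G(A)^\circ$. The centraliser in $H$ of the split centre of the Levi subgroup has anisotropic derived group, of type $A_3A_1^3$, respectively $D_5A_1^2$. This gives the entries for $D_6A_1$ and $E_7A_1$.

\medskip\noindent\emph{(2) The entries $D_7$ in the cases of Lemma \ref{four}.} Let $\kappa\subset K\subset F$ be the extensions of degrees $2$ and $4$. Let $k_0$ be the function field over $\kappa$ of two generic elements $c_1,c_2$ of $K$, and put $c_3=c_1c_2$. We keep the names $K$ and $F$ after extending scalars.

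The form $\varphi_i=\tr_{K/k_0}(c_iN_{F/K})$ has discriminant $K$. Over $K$ it is similar to the norm form of $(F/K,c_i\overline c_i)$, as $-1$ is a square. This is a division algebra, because $c_1,\overline c_1,c_2,\overline c_2$ are independent variables. So each $\varphi_i$ is anisotropic. The three Brauer classes have sum zero. Hence the Clifford invariant of $\varphi_1\perp\varphi_2\perp\varphi_3\perp xN_K$ is split by $K$, and it is trivial for a suitable $x\in k_0^\times$. Then
$$q=t_1\varphi_1\perp t_2\varphi_2\perp t_3\varphi_3\perp t_1t_2t_3\,xN_K$$
is anisotropic, with trivial discriminant and Clifford invariant.

The norm-one tori of the four summands give a maximal torus of $\SO(q)$. The Galois group acts on it through an element with negative cycles of lengths $2,2,2,1$. By Lemma \ref{four}, $G(q)$ contains a subgroup with root system $\Psi$ that shares its maximal split torus. Its kernel is the orthogonal complement in $\Psi$ of $\alpha$ and $j\alpha$, as required.

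\medskip\noindent\emph{(3) The entry $D_5A_1$ for $A_7$ with $\Pi=1$.} Start from $\kappa(x)$ and its constant extensions $K\subset F$ of degrees $2$ and $4$. Let $E$ be the compositum of $K$ with a non-constant separable quadratic extension. Let $F'$ be the third quadratic extension of $K$ in $EF$; it is cyclic of degree $4$ over $\kappa(x)$. Let $k_0$ be the function field of a generic element $z$ of $F'$, and put $c=N_{F'/K}(z)$.

Then $c\overline c$ is a norm from $F'$ to $K$, so $(E/K,c\overline c)=(F/K,c\overline c)$. This class is non-zero, since over $F'$ the element $c\overline c$ is a product of four independent variables. Choose $c_0\in K^\times$ of trace $0$. The form
$$\rho=t_1cN_{E/K}\perp t_2cN_{F/K}\perp c_0N_{F'/K}$$
has dimension $6$ and trivial discriminant over $K$. The transfers of its three summands have discriminants $1$, $K$, $K$. The first two transfers are anisotropic, and the third has Witt index $1$. So $\tr_{K/k}\rho=q\perp\mathbb H$, with $q$ anisotropic of dimension $10$. The Clifford invariant of $q$ is split by $K$, so it is a quaternion algebra $Q\supset K$.

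The group $G(q)$ has kernel $D_5A_1$. It contains the product of $R_{K/k}\Spin(\rho)$ and the norm-one torus of $K$ in $\SL_1(Q)$. The Galois group acts on a maximal torus of this product through $W(A_3^2)\la\tau s_\delta\ra$. Here $\delta$ is the root of $\SL_1(Q)$, and $\tau\in W(D_6)$ exchanges the two factors $A_3$.

There are two cosets $W(A_3^2)\tau$ of such elements. They are interchanged when $R_{K/k}\Spin(\rho)$ is conjugated by a reflection of $q\perp\mathbb H$, so both occur. For one of them, $W(A_3^2)\la\tau s_\delta\ra$ is the subgroup $S_4\wr S_2$ of $W(A_7)$. So $G(q)$ contains a subgroup of inner type $A_7$. By \S\ref{obstr} it is anisotropic.

\medskip\noindent\emph{(4) The entries for quasisplit $A_1^8$ with $\Pi=L_2(7)$.} Let $k_0$ be a global field. Take a biquadratic extension, with quadratic subfields $K_1,K_2,K_3$, that remains a field at three finite places $v_1,v_2,v_3$. Let $Q_i$ be the quaternion algebra ramified at the two places $v_j$ with $j\ne i$, and let $n_i$ be its norm form. Each $Q_i$ contains each $K_j$, and $\sum[Q_i]=0$.

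Put $q=n_1\perp t_1n_2\perp t_2n_3\perp\mathbb H$, so that $G(q)$ has kernel $D_6$. In $\Spin(n_i)=\SL_1(Q_i)^2$, take the product of the norm-one tori of the two fields $K_j$ with $j\neq i$. The Galois group acts on the resulting maximal torus of $G(q)$ as the group $V$ of Lemma \ref{klein}$(i)$. No root of $\Psi$ lies in $\Phi_V$, so the corresponding subgroup $H$ is quasisplit. If instead $Q_3$ is split and $Q_2=Q_1$, the same construction gives the kernel $D_4$.

\medskip This completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{false}]
Consider the embedding with $\Phi=F_4$, $\Psi=D_4$, $\Pi=\Z_3$, $\Psi_0=A_1^3$ and $\Lambda_0=0$. By \cite[Theorem 2]{S} it is an isotropic maximal $p$-embedding of abstract indices for every $p$. It is not in Table \ref{TF}: its anisotropic kernel forces $[8]\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{indep}]
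For a given type $(\Psi,\Pi)$, the entries of the tables do not depend on $p$.
\end{proof}

\section*{Appendix}

For each maximal type $(\Psi,\Pi)$ and each kernel $\Psi_0$ of $H$, the fifth column lists all kernels $\Lambda_0$ of $G$ that occur. The conventions are as follows.
\begin{itemize}
\item \emph{If the row $\Psi_0=0$ is not shown, it is understood to be present with the single entry $0$.}
\item The kernel $\Psi_0$ is written factor by factor, up to conjugacy. In a factor of type $D_n$, the symbols $D_2$ and $D_3$ denote the vertices at the forked end.
\item A row containing $\Theta$ stands for one row for each listed value of $\Theta$, with the single entry $\Theta$.
\item The letters refer to the constructions of \S\ref{exist}, and the last column to (O1)--(O6).
\end{itemize}
The row $\tA_3$ for $C_4\subset F_4$ is absent from the corresponding table in the arXiv version of \cite{S}.

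{\small
\begin{longtable}{|L|L|L|L|L|L|}
\caption{Admissible maximal embeddings of types $G_2$ and $F_4$}\label{TF}\\ \head
A_2&1&0&0&0&\\
&\pm&\Psi&G_2&G_2\m q&6\\ \hline
A_1\tA_1&1&\Psi&G_2&0\m s,\ G_2\m z&\\ \hline
\tA_2\ (p=3)&1&\Psi&G_2&0\m s&5\\
&\pm&\Psi&G_2&0,\ G_2\m q&\\ \hline\hline
B_4&1&B_3&B_3&B_3\m i&1\\
&&\Psi&F_4&B_3\m q,\ F_4\m q&6\\ \hline
D_4&\Z_3,\ S_3&\Psi&F_4&B_3\m q,\ F_4\m q&6\\ \hline
C_3A_1\ (p\ne2)&1&(A_1\tA_1,A_1)&B_3&0\m s,\ B_3\m z&\\
&&\Psi&F_4&0\m q,\ B_3,\ F_4\m q&\\ \hline
A_2\tA_2&1&\Psi&F_4&0\m s,\ F_4\m z&5\\
&\pm&(0,\tA_2)&C_3&0\m q&\\
&&(A_2,0)&B_3&B_3\m q&3\\
&&\Psi&F_4&0,\ B_3,\ F_4&\\ \hline
C_4\ (p=2)&1&\tA_1^2&B_2&0\m s&\\
&&\tA_3&C_3&0\m s&\\
&&\tA_1B_2&B_3&B_3\m q&3\\
&&\Psi&F_4&0\m s,\ B_3,\ F_4\m q&\\ \hline
\widetilde D_4\ (p=2)&\Z_3,\ S_3&\tA_1^3&B_3&0\m s,\ B_3\m q&\\
&&\Psi&F_4&0\m s,\ B_3,\ F_4\m q&\\ \hline
\end{longtable}

\begin{longtable}{|L|L|L|L|L|L|}
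\caption{Admissible maximal embeddings of type $E_6$}\label{TE6}\\ \head
A_5A_1&1&(A_2^2,0)&A_2^2&A_2^2\m i&1\\
&&(A_1^3,A_1)&D_4&0\m s,\ D_4\m z&\\
&&\Psi&E_6&A_2^2,\ E_6&2\\ \cline{2-6}
&\pm&(\Theta,0)&\Theta&\Theta=A_2^2,\ A_3\m r,\ A_5&1\\
&&(A_1,A_1)&A_3&0\m r,\ A_3\m z&\\
&&(A_3,A_1)&A_5&A_3,\ A_5\m z&4\\
&&(A_1^3,A_1)&D_4&0,\ A_3,\ D_4&\\
&&\Psi&E_6&0\m r,\ A_2^2,\ A_3,\ D_4,\ A_5,\ E_6&\\ \hline
D_5&\pm&A_1^2&A_3&0\m r,\ A_3\m z&\\
&&D_3&A_3&A_3\m r&1\\
&&D_4&D_4&D_4\m i&1\\
&&A_1D_3&A_5&A_3,\ A_5\m z&4\\
&&\Psi&E_6&A_3\m r,\ D_4,\ A_5,\ E_6&4\\ \hline
D_4&\text{any }\Pi\ni c&0&A_2^2&0,\ A_2^2\m t&\\ \cline{2-6}
&\la c\ra,\ \la c,s\ra&\Psi&E_6&A_2^2\m t,\ D_4\m i,\ E_6&6\\ \cline{2-6}
&\la c,-s\ra&\Psi&E_6&A_2^2,\ A_3\m i,\ D_4,\ A_5,\ E_6&6\\ \cline{2-6}
&\Pi\ni c,-1&A_1^3&A_5&0\m r,\ A_2^2,\ A_3\m r,\ A_5&\\
&&\Psi&E_6&A_2^2,\ A_3\m r,\ D_4,\ A_5,\ E_6&6\\ \hline
A_2^3&\text{any }\Pi\ni c&0&A_2^2\text{ or }A_2^2A_1&0,\ A_2^2\m t&\\ \cline{2-6}
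&1,\ \la-s\ra&(A_2,A_2,0)&A_2^2&A_2^2\m i&1\\ \cline{2-6}
&\la s\ra&(0,0,A_2)&D_4&D_4\m t&3\\
&&(A_2,A_2,0)&A_5&A_2^2&2\\ \cline{2-6}
&\pm&(0,0,A_2)&A_3&A_3\m r&3\\
&&(A_2,A_2,0)&A_5&0\m r,\ A_2^2,\ A_3,\ A_5&\\ \cline{2-6}
&\la s,-1\ra&(0,0,A_2)&D_4&A_3,\ D_4&3\\
&&(A_2,A_2,0)&A_5&0,\ A_2^2,\ A_3,\ A_5&\\ \cline{2-6}
&\Pi\le\la c,-s\ra&\Psi&E_6&0\m s,\ A_2^2,\ E_6\m z&5\\
&\la s\ra,\ \la c,s\ra&\Psi&E_6&0,\ A_2^2,\ D_4,\ E_6&\\
&\pm,\ \la-c\ra&\Psi&E_6&0,\ A_2^2,\ A_3,\ A_5,\ E_6&5\\
&\Pi\ni s,-1&\Psi&E_6&0,\ A_2^2,\ A_3,\ D_4,\ A_5,\ E_6&\\ \hline
\end{longtable}

\begin{longtable}{|L|L|L|L|L|L|}
\caption{Admissible maximal embeddings of type $E_7$}\label{TE7}\\ \head
D_6A_1&1&(\Theta,0)&\Theta&\Theta=3A_1\m i,\ D_4\m i,\ D_4A_1\m i,\ D_6\m i&1\\
&&(D_2,A_1)&3A_1&3A_1\m i&1\\
&&(D_4,A_1)&D_4A_1&D_4A_1\m i&1\\
&&(D_5,A_1)&D_5A_1&D_5A_1\m i&1\\
&&(A_1^3,A_1)&D_4&0\m s,\ D_4\m z&\\
&&(A_1^2D_2,A_1)&D_4A_1&3A_1,\ D_4A_1&1\\
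&&(A_1D_4,A_1)&D_6&D_4,\ D_4A_1,\ D_6\m z&4\\
&&(A_3D_2,A_1)&D_5A_1&3A_1\m b,\ D_4A_1,\ D_5A_1\m z&1\\
&&\Psi&E_7&3A_1\m r,\ D_4A_1,\ D_5A_1,\ D_6,\ E_7&4\\ \hline
A_7&1&A_1^4&D_4&0\m s,\ D_4\m z&\\
&&A_3^2&D_6&0\m s,\ 3A_1\m s,\ D_4,\ D_4A_1,\ D_6\m z&\\
&&\Psi&E_7&0\m s,\ 3A_1,\ D_4,\ D_4A_1,\ D_5A_1\m b,\ D_6,\ E_7&5\\ \cline{2-6}
&\pm&0&3A_1&0,\ 3A_1\m z&\\
&&A_3&D_4A_1&3A_1\m r,\ D_4\m r,\ D_4A_1&3\\
&&A_5&D_6&D_4A_1\m q,\ D_6\m z&4\\
&&A_1^4&D_4A_1&0,\ 3A_1,\ D_4,\ D_4A_1&\\
&&A_1^2A_3&D_5A_1&3A_1,\ D_4,\ D_4A_1,\ D_5A_1\m z&3\\
&&A_3^2&D_6&0,\ 3A_1,\ D_4,\ D_4A_1,\ D_6&\\
&&\Psi&E_7&0,\ 3A_1,\ D_4,\ D_4A_1,\ D_5A_1,\ D_6,\ E_7&5\\ \hline
A_5A_2&1&(A_1^3,0)&3A_1&3A_1\m i&1\\
&&(A_2^2,A_2)&E_6&0\m s,\ E_6\m z&5\\
&&\Psi&E_7&3A_1,\ E_7&2,5\\ \cline{2-6}
&\pm&(0,A_2)&D_4&D_4\m r&3\\
&&(A_1,0)&A_1^4&3A_1\m r&2\\
&&(A_1,A_2)&D_4A_1&3A_1\m r,\ D_4A_1&2\\
&&(A_3,0)&D_4A_1&D_4\m r,\ D_4A_1&3\\
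&&(A_3,A_2)&D_6&0\m r,\ 3A_1,\ D_4,\ D_4A_1,\ D_6\m q&\\
&&(A_1^3,0)&A_3A_1^2&3A_1&2\\
&&(A_1^3,A_2)&D_5A_1&3A_1,\ D_4A_1,\ D_5A_1\m b&2\\
&&(A_2^2,A_2)&E_6&0,\ D_4,\ E_6&\\
&&(A_5,0)&D_6&3A_1\m r,\ D_4A_1,\ D_6\m q&4\\
&&\Psi&E_7&\text{all eight kernels}&\\ \hline
E_6&\pm&0&3A_1&0,\ 3A_1\m z&\\
&&A_3&D_4A_1&3A_1\m r,\ D_4\m r,\ D_4A_1&3\\
&&D_4&D_5A_1&D_4\m i,\ D_4A_1,\ D_5A_1\m z&3\\
&&A_5&D_6&D_4A_1\m q,\ D_6\m z&4\\
&&\Psi&E_7&D_4\m r,\ D_4A_1,\ D_5A_1,\ D_6,\ E_6\m i,\ E_7&4\\ \hline
D_4A_1^3&\Z_3,\ S_3&(0,A_1^3)&A_5&3A_1\m i&2\\
&&(D_4,0)&E_6&D_4\m i,\ E_6\m t&6\\
&&(A_1^3,A_1^3)&D_6&0\m s,\ 3A_1,\ D_4\m z,\ D_4A_1,\ D_6\m q&\\
&&\Psi&E_7&3A_1\m r,\ D_4,\ D_4A_1,\ D_5A_1\m b,\ D_6,\ E_6,\ E_7&6\\ \hline
A_1^7&\text{transitive}&\Psi&E_7&0\m s,\ 3A_1\m i,\ D_4\m z,\ D_4A_1,&5\\
&&&&D_5A_1\m b,\ D_6\m q,\ E_7&\\ \hline
\end{longtable}

\begin{longtable}{|L|L|L|L|L|L|}
\caption{Admissible maximal embeddings of type $E_8$}\label{TE8}\\ \head
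E_7A_1&1&(\Theta,0)&\Theta&\Theta=D_4\m i,\ D_6\m i,\ E_6\m i,\ E_7\m i&1\\
&&(3A_1,A_1)&D_4&0\m s,\ D_4\m z&\\
&&(D_4A_1,A_1)&D_6&D_4,\ D_6\m z&3\\
&&(D_5A_1,A_1)&D_7&D_4\m b,\ D_6,\ D_7\m z&3\\
&&(D_6,A_1)&E_7&D_6,\ E_7\m z&4\\
&&\Psi&E_8&D_4\m r,\ D_6,\ D_7,\ E_6,\ E_7,\ E_8&4\\ \hline
D_8&1&\Theta&\Theta&\Theta=D_4\m i,\ D_6\m i,\ D_7\m i&1\\
&&A_1^4&D_4&0\m s,\ D_4\m z&\\
&&A_1^2D_4&D_6&D_4,\ D_6\m z&3\\
&&A_1D_6&E_7&D_6,\ E_7\m z&4\\
&&A_3^2&D_6&0\m s,\ D_4,\ D_6\m z&\\
&&A_3D_4&D_7&D_4,\ D_6,\ D_7\m z&3\\
&&A_7&E_7&0\m s,\ D_4,\ D_6,\ E_7\m z&5\\
&&\Psi&E_8&0\m r,\ D_4,\ D_6,\ D_7,\ E_7,\ E_8&5\\ \hline
A_8&1&A_2^3&E_6&0\m s,\ E_6\m z&5\\
&&\Psi&E_8&0\m s,\ E_6,\ E_8\m z&5\\ \cline{2-6}
&\pm&A_2&D_4A_1&D_4\m r&3\\
&&A_4&D_6&D_4\m r,\ D_6\m q&3\\
&&A_6&E_7&0\m r,\ D_4,\ D_6,\ E_7\m q&5\\
&&A_2^3&E_6A_1&0,\ D_4,\ E_6&\\
&&\Psi&E_8&0,\ D_4,\ D_6,\ E_6,\ E_7,\ E_8&5\\ \hline
E_6A_2&1&(\Theta,0)&\Theta&\Theta=D_4\m i,\ E_6\m i&1\\
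&&(A_2^2,A_2)&E_6&0\m s,\ E_6\m z&5\\
&&\Psi&E_8&D_4,\ E_6,\ E_8\m z&5,6\\ \cline{2-6}
&\pm&(0,A_2)&D_4&D_4\m r&3\\
&&(A_3,0)&D_4A_1&D_4\m r&3\\
&&(A_3,A_2)&D_6&0\m r,\ D_4,\ D_6\m q&\\
&&(D_4,0)&D_5A_1&D_4&3\\
&&(D_4,A_2)&D_7&D_4,\ D_6,\ D_7\m b&3\\
&&(A_2^2,A_2)&E_6&0,\ D_4,\ E_6&\\
&&(A_5,0)&D_6&D_6\m q&3\\
&&(A_5,A_2)&E_7&0,\ D_4,\ D_6,\ E_6,\ E_7&\\
&&(E_6,0)&E_7&D_4\m r,\ D_6,\ E_6,\ E_7&4\\
&&\Psi&E_8&D_4,\ D_6,\ D_7,\ E_6,\ E_7,\ E_8&6\\ \hline
A_4^2&1&\Psi&E_8&0\m s,\ E_8\m z&5\\ \cline{2-6}
&\pm&(A_2,0)&D_4A_1&D_4\m r&3\\
&&(A_4,0)&D_6&D_4\m r,\ D_6\m q&3\\
&&(A_2,A_2)&D_6&0\m r,\ D_4,\ D_6\m q&\\
&&(A_4,A_2)&E_7&0\m r,\ D_4,\ D_6,\ E_7\m q&5\\
&&\Psi&E_8&0,\ D_4,\ D_6,\ E_7,\ E_8&5\\ \cline{2-6}
&\Z_4&(A_2,A_2)&D_7&0,\ D_4,\ D_6,\ D_7\m b&\\
&&\Psi&E_8&0,\ D_4,\ D_6,\ D_7,\ E_7,\ E_8&5\\ \hline
D_4^2&\la c\ra,\ \la c,s\ra&(D_4,0)&E_6&D_4\m i,\ E_6\m t&6\\
&&(A_1^3,A_1^3)&D_6&0\m s,\ D_4\m z,\ D_6\m q&\\
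&&(D_4,A_1^3)&E_7&D_4,\ D_6,\ E_6,\ E_7&6\\ \cline{2-6}
&\Pi\ni c,\sigma&0&D_4A_2&0,\ D_4\m t&\\
&&(A_1^3,A_1^3)&D_7&0,\ D_4,\ D_6,\ D_7\m b&\\ \cline{2-6}
&\la c,\sigma s\ra&0&D_4A_2&0&5\\
&&(A_1^3,A_1^3)&D_7&0,\ D_4,\ D_6,\ D_7\m b&\\ \cline{2-6}
&\text{any }\Pi\ni c&\Psi&E_8&0\m r,\ D_4,\ D_6,\ D_7\m b,\ E_6,\ E_7,\ E_8&\\ \hline
A_2^4&\Z_4,\ \mathrm{Dih}_8&A_2^2&D_7&0\m r,\ D_4\m r,\ D_6\m q,\ D_7\m b&\\ \cline{2-6}
&\text{irreducible}&\Psi&E_8&0\m s,\ D_4,\ D_6,\ D_7,\ E_6\m z,\ E_7,\ E_8&\\ \hline
A_1^8&\Pi\ge2^3{:}7&0&D_7&0,\ D_4\m t,\ D_6\m t,\ D_7\m t&\\ \cline{2-6}
&L_2(7)&0&D_7&0,\ D_4\m b,\ D_6\m b&5\\ \cline{2-6}
&\text{all four}&\Psi&E_8&0\m s,\ D_4\m z,\ D_6\m q,\ D_7\m b,\ E_7\m q,\ E_8&5\\ \hline
\end{longtable}
}

\end{document}
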